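\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bK}{\mathbf K}
\newcommand{\bI}{\mathbf I}
\newcommand{\bnu}{{\bm\nu}}
\newcommand{\bla}{{\bm\lambda}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bl}{{\bm l}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
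\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cPic}{\mathcal{P}ic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Cohomology of evaluation bundles on moduli stacks of parabolic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM$ be the moduli stack of $SL_2$-connections with generic exponents at $n\geq 1$ points of a curve of genus $g$, and let $\xi_x$ be the fiber of the universal bundle at $x$.
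We prove that $\xi_{x_1}\otimes\cdots\otimes\xi_{x_m}$ has no cohomology if the points are distinct and $0<m<2(2g-2+n)$.
On $\bP^1$ this proves a conjecture of Matsubara for every $n$, and the range is optimal.
We also compute the cohomology for any number of general points.
For $m=2k>0$ it lies in degree $d=3g-3+n$ and has dimension $2^{2k-d}\binom{k-1}{d}$.
The vanishing theorem extends to all simple simply connected groups, with arbitrary exponents.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
This paper concerns the coherent cohomology of the moduli stack $\cM$ of logarithmic connections with prescribed exponents on a curve.
In rank two, each point $x$ of the curve gives a vector bundle $\xi_x$ on $\cM$, the fiber of the universal bundle at $x$.
For $\bP^1$ with four poles, Arinkin \cite{A01} proved that $\xi_{x_1}\otimes\xi_{x_2}$ has no cohomology when $x_1\neq x_2$.
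This is one of the orthogonality relations behind his proof of the geometric Langlands correspondence in that case.
Arinkin--Fedorov \cite{AF} allowed the four poles to collide.
Matsubara \cite[Theorem 1.2]{Mat} proved the vanishing for five poles and four distinct points, and conjectured it for $n$ poles and $2(n-3)$ distinct points \cite[Conjecture 6.3]{Mat}.

We prove this conjecture as a case of a vanishing theorem for every curve and every simple simply connected group.
In rank two we then compute the cohomology for an arbitrary number of general points.
The computation shows that the conjectured range is the largest possible one.

\subsection{Summary of main results}
Let $X$ be a smooth connected projective complex curve of genus $g$, with canonical divisor $K_X$ and canonical bundle $\Omega$.
Let $D=t_1+\cdots+t_n$ be a reduced divisor, $n\geq0$, and put
\[
 \kappa:=2g-2+n,\qquad d:=3g-3+n .
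\]
Let $G$ be a simple simply connected group, $T\subset B$ a maximal torus and a Borel subgroup, and $\bnu=(\nu_1,\dots,\nu_n)\in\mathfrak t^n$.

\begin{Def}\label{def}
A {\bf $\bnu$-parabolic connection} is a triple $(E,\bl,\nabla)$ in which
\begin{itemize}
 \item[(1)] $E$ is a $G$-bundle on $X$,
 \item[(2)] $\bl=(l_1,\dots,l_n)$, where $l_i$ is a $B$-reduction of $E_{t_i}$,
 \item[(3)] $\nabla$ is a connection on $E$ with logarithmic poles along $D$, whose residue at $t_i$ lies in the Borel subalgebra given by $l_i$ and projects to $\nu_i\in\mathfrak t$.
\end{itemize}
\end{Def}

Let $\cM$ be the moduli stack of these triples, with the natural derived structure recalled in Section \ref{reduction}.
A pole $t_i$ is \emph{resonant} if $\beta(\nu_i)\in\bZ$ for some root $\beta$.

For $G=SL_2$ we view $E$ as a rank two bundle, $l_i$ as a line in $E_{t_i}$, and $\pm\nu_i$ as the eigenvalues of the residue.
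We call $\bnu$ \emph{generic} if $n\geq1$, $2\nu_i\notin\bZ$ for all $i$, and $\sum\pm\nu_i\notin\bZ$ for all signs.
Then $\nabla$ determines $\bl$, every connection is irreducible, and $\cM$ is an ordinary smooth stack of dimension $2d$ (Lemma \ref{stable}).
For $X=\bP^1$ it is the stack studied in \cite{A01,Mat}.
The bundle $\xi_x$ has fiber $E_x$.

\begin{Thm}\label{rank2}
Let $G=SL_2$ and $2\nu_i\notin\bZ$ for all $i$.
Let $x_1,\dots,x_m\in X$ be points, with poles and repetitions allowed, such that some point occurs an odd number of times.
Suppose that there is no divisor $C\geq0$ with
\[
 x_1+\cdots+x_m\sim 2(K_X+D+C);
\]
this is automatic if $m<2\kappa$.
Then $H^i(\cM,\xi_{x_1}\otimes\cdots\otimes\xi_{x_m})=0$ for all $i$.
\end{Thm}

\begin{Thm}\label{formula}
Let $G=SL_2$, let $\bnu$ be generic, and let $d\geq1$, $k\geq1$.
For $(x_1,\dots,x_{2k})$ in a dense open subset of $X^{2k}$, which does not depend on $\bnu$, we have
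\[
 \dim H^i(\cM,\xi_{x_1}\otimes\cdots\otimes\xi_{x_{2k}})=
 \begin{cases}
  2^{2k-d}\dbinom{k-1}{d}& \text{if } i=d,\\[2mm]
  0&\text{if } i\neq d.
 \end{cases}
\]
\end{Thm}

On $\bP^1$ we have $\kappa=n-2$ and $d=n-3$, so the two theorems give the following sharp form of Matsubara's conjecture.

\begin{Cor}
Let $X=\bP^1$, $G=SL_2$, $n\geq4$, $m\geq1$, and let $\bnu$ be generic.
The cohomology of $\xi_{x_1}\otimes\cdots\otimes\xi_{x_m}$ vanishes for all choices of distinct points if and only if $m$ is odd or $m\leq 2(n-3)$. \qed
\end{Cor}

Now let $G$ be arbitrary.
For $x\notin D$ and a dominant weight $\lambda$, let $\xi_x^\lambda$ be the bundle associated with $E_x$ and the irreducible representation of highest weight $\lambda$.
For $x=t_i$ and any weight $\lambda$, let $\xi_x^\lambda$ be the line bundle associated with $l_i$ and the character $\lambda$ of $B$.
For a finitely supported collection $\bla=(\lambda_x)_{x\in X}$ of such weights, put $\xi^\bla:=\bigotimes_x\xi_x^{\lambda_x}$.

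Write $\lambda^+$ for the dominant Weyl conjugate of $\lambda$, and $2\rho$ for the sum of the positive roots.
For a simple root $\alpha$, let $\eta_\alpha$ be the primitive cocharacter of $T$ on the ray of the corresponding fundamental coweight.
Put
\[
 c_\alpha:=\langle\alpha,\eta_\alpha\rangle,\qquad
 \Delta_\alpha:=\sum_{x}\langle\lambda_x^+,\eta_\alpha\rangle\,x-\langle2\rho,\eta_\alpha\rangle(K_X+D).
\]

\begin{Thm}\label{main}
Let $\bnu$ be arbitrary.
Suppose that $\lambda_x\neq0$ at some point $x$ which is not a resonant pole, and that
\begin{equation}\label{condition}
 \Delta_\alpha\not\sim c_\alpha C\quad\text{for every simple root $\alpha$ and every divisor $C\geq0$.}
\end{equation}
Then $H^i(\cM,\xi^\bla)=0$ for all $i$.
\end{Thm}

Condition \eqref{condition} holds for degree reasons if all coefficients of $2\kappa\rho-\sum_x\lambda_x^+$ in the basis of simple roots are positive.
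For example, for $G=SL_r$ and the standard representation at $m$ distinct points of $X\setminus D$, we get vanishing for $0<m<r\kappa$.

Two questions remain open here.
We do not compute the cohomology at the special configurations covered by neither Theorem \ref{rank2} nor Theorem \ref{formula}; it can jump there (Remark \ref{example}).
Nor do we claim that \eqref{condition} is optimal for groups other than $SL_2$.

\subsection{Proof of Theorems \ref{rank2} and \ref{main}}\label{reduction}
The proofs in \cite{A01,Mat} depend on the explicit geometry of a compactification of $\cM$.
We work instead over the smooth stack $\cB$ of all quasi-parabolic bundles $(E,\bl)$.
The method of computing on the whole stack of bundles and then removing Harder--Narasimhan strata is due to Teleman and Teleman--Woodward \cite{T98,T00,TW}.
Halpern-Leistner \cite{HL} applied it to positive line bundles on the stack of Higgs bundles; see also \cite{FT,AGP}.
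Our bundles have no positive twist, and \eqref{condition} takes the place of positivity.

Let $\pi\colon X\times\cB\to\cB$ be the projection.
Let $\fa$ be the sheaf of sections of the adjoint bundle whose value at each $t_i$ preserves $l_i$.
The tangent complex of $\cB$ is $\bT:=R\pi_*\fa[1]$.
Locally on $X$, the connections of Definition \ref{def} form a torsor under $\fa^\vee\otimes\Omega$.
This torsor defines an extension
\[
 0\to\fa^\vee\otimes\Omega\to\cC\xrightarrow{\ \epsilon\ }\cO\to0,
\]
whose sections are the \emph{$\epsilon$-connections}, with residues projecting to $\epsilon\nu_i$.
The derived stack $\cX$ of triples $(E,\bl,\nabla)$, with $\nabla$ an $\epsilon$-connection for a constant $\epsilon\in\mathbb A^1$, is the total space of the perfect complex $R\pi_*\cC\times_{R\pi_*\cO}\cO$.
Let $\widetilde\bT$ be the dual complex.
Serre duality gives a triangle $\cO\xrightarrow{\epsilon}\widetilde\bT\to\bT$.
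With $\cA_l:=\Sym^l\widetilde\bT$, we have
\[
 \cX=\Spec_\cB\bigoplus_{l\geq0}\cA_l,\qquad
 \cM=\cX|_{\epsilon=1}=\Spec_\cB\varinjlim_l\cA_l .
\]
The transition map $\cA_{l-1}\to\cA_l$ is multiplication by $\epsilon$, and its cone is $\Sym^l\bT$.

The bundle $\xi^\bla$ is pulled back from $\cB$.
Since $\cB$ is not quasi-compact, its cohomology need not commute with this colimit, and so we need two statements.
The second refers to the strata of Section \ref{strata}.
For a locally closed subset $S$, we write $R\Gamma_S$ for cohomology with supports in $S$, computed in an open substack in which $S$ is closed.

\begin{Prop}[Proposition \ref{whole}]\label{pre1}
If $\lambda_x\neq0$ at a point $x$ which is not a resonant pole, then $\varinjlim_l H^i(\cB,\xi^\bla\otimes\cA_l)=0$ for all $i$.
\end{Prop}

\begin{Prop}[Proposition \ref{deep}]\label{pre2}
Assume \eqref{condition}.
For every stratum $S$ outside a finite set independent of $l$, we have $R\Gamma_S(\xi^\bla\otimes\cA_l)=0$ for all $l$.
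\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}]
Exhaust $\cB$ by quasi-compact open substacks $U_1\subset U_2\subset\cdots$, adding one stratum at a time.
By Proposition \ref{pre2}, there is $a_0$ such that $H^i(\cB,\xi^\bla\otimes\cA_l)=H^i(U_a,\xi^\bla\otimes\cA_l)$ for all $a\geq a_0$ and all $l$.
Locally, $\widetilde\bT$ is a complex of vector bundles in degrees $-1,0$, so the $\cA_l$ are uniformly bounded on $U_a$.
Hence, for $a\geq a_0$,
\[
 H^i(\cM|_{U_a},\xi^\bla)=\varinjlim_l H^i(U_a,\xi^\bla\otimes\cA_l)=0
\]
by Proposition \ref{pre1}.
Taking the derived limit over $a$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank2}]
Identify the weights of $SL_2$ with integers.
Then $\eta_\alpha$ is the coroot, $c_\alpha=2$, and \eqref{condition} says that $\sum|\lambda_x|x\not\sim2(K_X+D+C)$ for all $C\geq0$.
Use the Clebsch--Gordan rule outside $D$, and the filtration $l_i\subset\xi_{t_i}$ at the poles.
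This filters $\bigotimes_j\xi_{x_j}$ with quotients $\xi^\bla$ such that $\sum|\lambda_x|x=\sum x_j-2C'$ for some $C'\geq0$.
Each such $\bla$ is nonzero by the parity assumption, and satisfies \eqref{condition}.
So Theorem \ref{main} applies to every quotient.
\end{proof}

\subsection{Outline of the paper}
Sections \ref{sec_whole} and \ref{sec_strata} prove Propositions \ref{pre1} and \ref{pre2}.
Section \ref{sec_Higgs} shows that, for sufficiently many general points, the cohomology over the stack of stable Higgs bundles is finite-dimensional and lies in degree $d$.
Section \ref{sec_formula} computes its dimension and proves Theorem \ref{formula}.
Section \ref{sec_orth} gives the resulting orthogonality relations.

\section{Cohomology over the stack of quasi-parabolic bundles}\label{sec_whole}
In this section we prove Proposition \ref{pre1} by means of the loop group at a point $x\in X$.

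\subsection{The action of the loop group}
\begin{Lem}\label{colim}
The functor $H^i(\cB,-)$ commutes with filtered colimits of flat quasi-coherent sheaves.
\end{Lem}
\begin{proof}
Only finitely many Harder--Narasimhan strata have codimension below a given bound.
So there is a quasi-compact open $U\subset\cB$ whose complement has codimension greater than $i+1$.
As $\cB$ is smooth, the local cohomology sheaves of a flat sheaf along this complement vanish in degrees $\leq i+1$.
Thus $H^i(\cB,-)=H^i(U,-)$ on flat sheaves, and the latter functor commutes with filtered colimits.
\end{proof}

Let $z$ be a coordinate at $x$, let $F=\bC(\!(z)\!)$, and let $\bI\subset G(\bC[[z]])$ be the Iwahori subgroup given by $B$.
Put $\bK=G(\bC[[z]])$ if $x\notin D$, and $\bK=\bI$ if $x\in D$.
We regard $\bI$ and $\bK$ as affine group schemes, and $G(F)$ as an abstract group.

\begin{Lem}\label{trivial}
A representation $W$ of $G(F)$ whose restriction to $\bI$ is rational is trivial.
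\end{Lem}
\begin{proof}
Suppose $W\neq0$.
Since $\bI$ is connected and pro-solvable, it has an eigenvector $v\in W$, say of weight $\mu$.
Each simple affine root gives a homomorphism $SL_2(\bC)\to G(F)$ which maps a Borel subgroup $B_2$ algebraically to $\bI$.
By the Bruhat decomposition $SL_2=B_2\cup B_2sB_2$, the orbit of $v$ under this $SL_2$ spans a finite-dimensional space.
Both $B_2$ and its conjugate $sB_2s^{-1}$ act algebraically on that space, so $SL_2$ does too, and $v$ is a highest weight vector.

It follows that $\langle\mu,\alpha^\vee\rangle\geq0$ for all simple roots $\alpha$, and that $\langle\mu,-\vartheta^\vee\rangle\geq0$ for the highest root $\vartheta$.
Hence $\mu=0$, and $v$ is fixed by $\bI$ and by all these copies of $SL_2$.
They generate $G(F)$, as $G$ is simply connected \cite{IM}.
So $W^{G(F)}\neq0$.

If $W\neq W^{G(F)}$, apply this to the quotient.
We get $v\notin W^{G(F)}$ such that $\gamma\mapsto\gamma v-v$ is a homomorphism $G(F)\to W^{G(F)}$.
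This homomorphism is zero because $G(F)$ is perfect, a contradiction.
\end{proof}

Let $\widehat\cB\to\cB$ be the $\bK$-torsor of trivializations of $(E,\bl)$ on the formal disc at $x$.
A rational $\bK$-module $W$ has an associated flat sheaf $W_x$ on $\cB$.
The group $G(F)$ acts on $\widehat\cB$ by regluing bundles \cite{BL}, without changing them over $X\setminus x$.
Call a flat quasi-coherent sheaf on $\cB$ \emph{independent of $x$} if the $\bK$-action on its pullback to $\widehat\cB$ extends to an action of $G(F)$.
Any flat sheaf constructed functorially from $(E,\bl)|_{X\setminus x}$ has this property.

The next statement is a variant of the level zero case of Teleman's Borel--Weil--Bott theorem \cite{T98}.

\begin{Prop}\label{factor}
If $\cF$ is independent of $x$ and $H^\bullet(\bK,W)=0$, then $H^\bullet(\cB,\cF\otimes W_x)=0$.
\end{Prop}
\begin{proof}
Put $N^b:=H^b(\widehat\cB,\cF)=H^b(\cB,\cF\otimes\bC[\bK]_x)$.
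By Lemma \ref{colim}, $H^b(\widehat\cB,\cF\otimes W')=N^b\otimes W'$ for every vector space $W'$.
So the action map makes $N^b$ a rational $\bK$-module, and the descent spectral sequence of the torsor reads
\[
 H^a(\bK,N^b\otimes W)\Longrightarrow H^{a+b}(\cB,\cF\otimes W_x).
\]
By Lemma \ref{trivial}, $\bK$ acts trivially on $N^b$.
The left side is therefore $N^b\otimes H^a(\bK,W)=0$.
\end{proof}

\subsection{Calculation of the cohomology over $\cB$}
Consider the connections on the trivial bundle over the formal disc which satisfy Definition \ref{def} at $x$.
They form an infinite-dimensional affine space, on which $\bK$ acts by gauge transformations.
Let $R$ be its coordinate ring, and $R_j\subset R$ the space of functions of degree at most $j$.

If $x$ is not a resonant pole, then
\begin{equation}\label{homog}
 R\simeq\bC[\bK/H],\qquad\text{where $H=G$ for $x\notin D$ and $H=T$ for $x\in D$.}
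\end{equation}
Indeed, put $\nu=0$ if $x\notin D$ and $\nu=\nu_i$ if $x=t_i$.
The operator $z\partial_z+\operatorname{ad}\nu$ is invertible on the Lie algebra of the pro-unipotent radical of $\bK$.
Solving order by order, one finds a unique element of this radical which takes a given connection to $d+\nu\,dz/z$.
That connection is fixed by the Levi factor $H$, which proves \eqref{homog}.

Put $\cP:=\pi_*(\fa|_{X\setminus x})$.
As $X\setminus x$ is affine, $\cP$ is flat and independent of $x$.
For the same reason, locally on $\cB$ there is a $\bnu$-parabolic connection $\nabla^\circ$ over $X\setminus x$.
Compute $R\pi_*\cC$ with the covering of $X$ by $X\setminus x$ and the formal disc, and dualize by the residue pairing.
This gives
\[
 \widetilde\bT\simeq[\,\cP\to(R_1)_x\,],\qquad
 a\mapsto\bigl(\nabla\mapsto\res_x\langle a,\nabla-\nabla^\circ\rangle\bigr),
\]
in degrees $-1,0$, with $\epsilon$ corresponding to $1\in R_1$.
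The differential does not depend on $\nabla^\circ$, by the residue theorem.
Since $\Sym^jR_1=R_j$, the complex $\cA_l$ is represented by a Koszul complex with the term
\begin{equation}\label{koszul}
 \textstyle\bigwedge^p\cP\otimes(R_{l-p})_x\quad\text{in degree $-p$},\qquad0\leq p\leq l.
\end{equation}
The transition maps are induced by the inclusions $R_j\subset R_{j+1}$.

\begin{Prop}\label{whole}
\begin{itemize}
 \item[(1)] If $\lambda_x\neq0$ and $x$ is not a resonant pole, then $\varinjlim_lH^\bullet(\cB,\xi^\bla\otimes\cA_l)=0$.
 \item[(2)] If $G=SL_2$ and $\lambda_x$ is odd, then $H^\bullet(\cB,\xi^\bla\otimes\cA_l)=0$ for every $l$.
\end{itemize}
\end{Prop}
\begin{proof}
Write $\xi^\bla=\cF\otimes V_x$, where $V$ is the $\bK$-module defining $\xi_x^{\lambda_x}$.
The sheaves $\cF\otimes\bigwedge^p\cP$ are independent of $x$.

(1) Since $H$ is reductive, \eqref{homog} shows that $V\otimes R$ is a direct summand of $V\otimes\bC[\bK]$.
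It is thus an injective $\bK$-module, and its space of invariants is $V^H=0$.
By Lemma \ref{colim} and Proposition \ref{factor},
\[
 \varinjlim_lH^\bullet\bigl(\cB,\xi^\bla\otimes\textstyle\bigwedge^p\cP\otimes(R_{l-p})_x\bigr)=0
 \qquad\text{for every }p.
\]
Let $\cA_l^{\leq p}$ be the subcomplex of \eqref{koszul} of exterior degree at most $p$.
Induction on $p$ gives $\varinjlim_lH^\bullet(\cB,\xi^\bla\otimes\cA_l^{\leq p})=0$.
Now take the colimit over $p$ and exchange the two colimits.
Since $\cA_l^{\leq p}=\cA_l$ for $p\geq l$, this proves (1).

(2) The central element $-1\in\bK$ acts by $-1$ on $V\otimes R_j$, so $H^\bullet(\bK,V\otimes R_j)=0$.
Apply Proposition \ref{factor} to each term of \eqref{koszul}.
\end{proof}

\section{Bundles $\xi^\bla$ along the Harder--Narasimhan strata}\label{sec_strata}
In this section we prove Proposition \ref{pre2}.

\subsection{The strata}\label{strata}
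We use the Harder--Narasimhan stratification of the stack of $G$-bundles; see \cite{Sch}.
A stratum is indexed by a dominant rational cocharacter $\mu$, with bounded denominator, which determines a standard parabolic subgroup $P$.
The stratum is the stack of $P$-bundles whose Levi quotient is semistable of slope $\mu$.

Refine the induced stratification of $\cB$ by the relative positions $w_i$ of the $l_i$ and the $P$-reduction.
A stratum $S$ of $\cB$ then classifies such $P$-bundles with reductions to $P\cap w_iBw_i^{-1}$ at the $t_i$.
It is smooth, quasi-compact and locally closed, with normal bundle
\[
 \cN=R^1\pi_*\bigl(\fa/(\fa\cap\mathfrak p_E)\bigr).
\]
The strata can be enumerated so that all initial unions are open.
Using the powers of the ideal of $S$, one gets for each perfect complex $\cG$ on $\cB$ an exhaustive increasing filtration of $R\Gamma_S(\cG)$ with quotients
\begin{equation}\label{local}
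 R\Gamma(S,\cG\otimes\det\cN\otimes\Sym^a\cN)[-\operatorname{rk}\cN],\qquad a\geq0.
\end{equation}

Call $S$ \emph{deep} if $\langle\alpha,\mu\rangle>\max(\kappa,0)$ for some simple root $\alpha$.
All but finitely many strata are deep.
Fix a deep stratum and such a root, and write $\eta=\eta_\alpha$, $c=c_\alpha$.
We have $P=P_0\ltimes U_+$, where $P_0$ is the centralizer of $\eta$ in $P$ and $U_+$ is generated by the root groups of positive $\eta$-weight.
Define $S_0$ like $S$, with $P_0$ in place of $P$.
There is a projection $S\to S_0$ with a section $S_0\to S$.

Over $X\times S_0$, the bundle $\fa$ splits into $\eta$-weight spaces $\fa_w$, $w\in c\bZ$.
Let $\fa_+$ and $\fa_-$ be its positive and negative parts.
Of two opposite root spaces, exactly one lies in the Borel subalgebra at $t_i$.
Hence the Killing form gives
\begin{equation}\label{dual}
 \fa_-^\vee\simeq\fa_+(D).
\end{equation}
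For $w>0$, the weight $w$ part $\mathfrak g_{E,w}$ of the adjoint bundle is an iterated extension of semistable bundles of slope at least $\langle\alpha,\mu\rangle$.
Also $\mathfrak g_{E,w}(-D)\subset\fa_w\subset\mathfrak g_{E,w}$ for all $w$.
Since $S$ is deep, we get $H^1(X,\fa_+)=0$ and $H^0(X,\fa_-)=0$.
So $\cH:=\pi_*\fa_+$ and $\cN_-:=R^1\pi_*\fa_-$ are vector bundles on $S_0$, and
\begin{equation}\label{split}
 \bT|_{S_0}=\cN_-\oplus\bT_0\oplus\cH[1],\qquad\cN|_{S_0}=\cN_-\oplus\cN_0,
\end{equation}
where $\bT_0$ and $\cN_0$ come from $\fa_0$.

A fiber of $S\to S_0$ classifies torsors on $X$ under an iterated extension of the vector groups $\fa_w$, $w>0$.
These have no $H^1$.
Hence $S$ is the classifying stack of a unipotent group scheme over $S_0$ with Lie algebra $\cH$, and $S_0\to S$ is a fibration in affine spaces with relative tangent bundle $\cH$.
The relative de Rham complex of this fibration resolves $\cO_S$.
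For a perfect complex $\cG$ on $S$, it follows that $R\Gamma(S,\cG)$ has a finite filtration with quotients
\begin{equation}\label{chevalley}
 R\Gamma\bigl(S_0,\cG\otimes\textstyle\bigwedge^p\cH^\vee\bigr)[-p].
\end{equation}

\subsection{Calculation of the local cohomology}
Let $J$ be the Jacobian of $X$ and $A$ a Poincar\'e bundle on $X\times J$.
For a divisor $\Delta=\sum n_pp$, put $A_\Delta:=\bigotimes_p(A|_{p\times J})^{n_p}$.
Since $\eta$ is central in $P_0$, twisting by $\eta(A)$ defines a map $\tau\colon J\times S_0\to S_0$.

Let $Y=X^r$, $r\geq0$, and consider a family of divisors $\Delta(y)=\Delta_0+n_1y_1+\cdots+n_ry_r$ for $y\in Y$.
A perfect complex $\cG$ on $Y\times S_0$ has \emph{type $\Delta$} if the central automorphisms $\eta(\Gm)$ act on it with weight $\deg\Delta$, and $\tau^*\cG\simeq A_{\Delta(y)}\otimes\cG$ on $J\times Y\times S_0$.
Types add under tensor products.
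The following lemma adapts the classical argument for line bundles on abelian varieties \cite[\S8]{Mum}.

\begin{Lem}\label{jacobian}
If $\cG$ has type $\Delta$ and $\Delta(y)\not\sim0$ for all $y\in Y$, then $R\Gamma(Y\times S_0,\cG)=0$.
\end{Lem}
\begin{proof}
A complex of nonzero central weight has no cohomology, so assume $\deg\Delta=0$.
Each $A_{\Delta(y)}$ is then a nontrivial element of $\Pic^0(J)$ and has no cohomology.
Hence the direct image of $A_\Delta$ under $J\times Y\to Y$ is zero.

Let $\cK$ be the direct image of $\cG$ on $Y$.
By the K\"unneth formula, the direct image of $\tau^*\cG\simeq A_\Delta\otimes\cG$ on $Y$ is zero.
But $(\mathrm{pr}_J,\tau)$ is an automorphism of $J\times S_0$, so this direct image is also $R\Gamma(J,\cO)\otimes\cK$.
Thus $\cK=0$.
\end{proof}

\begin{Prop}\label{deep}
If \eqref{condition} holds and $S$ is deep, then $R\Gamma_S(\xi^\bla\otimes\cA_l)=0$ for all $l$.
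\end{Prop}
\begin{proof}
We may replace $\cA_l$ by $\Sym^l\bT$.
By \eqref{local} and \eqref{chevalley}, it suffices to show that
\begin{equation}\label{piece}
 \xi^\bla\otimes\Sym^l\bT\otimes\det\cN\otimes\Sym^a\cN\otimes\textstyle\bigwedge^p\cH^\vee
\end{equation}
has no cohomology on $S_0$.
Expand it by \eqref{split}, and rewrite the factors of positive weight in $\Sym^l\bT$ as
\[
 \Sym^b(\cH[1])=\det\cH\otimes\textstyle\bigwedge^{\operatorname{rk}\cH-b}\cH^\vee\,[b].
\]
Note that $\cN_-=R\pi_*\fa_-[1]$ and $\cH^\vee=R\pi_*(\fa_+^\vee\otimes\Omega)[1]$.
Symmetric and exterior powers are summands of tensor powers.
Therefore \eqref{piece} is a sum of direct summands of shifts of complexes
\begin{equation}\label{piece2}
 \xi'\otimes\cL\otimes\cG_0\otimes R\pi_*\cF_1\otimes\cdots\otimes R\pi_*\cF_r,
 \qquad\cL:=\det\cH\otimes\det\cN_- .
\end{equation}
Here $\xi'$ is a tensor product of $\eta$-weight spaces of the $\xi_x^{\lambda_x}$, the complex $\cG_0$ has type $0$, and each $\cF_s$ is $\fa_{-w}$ or $\fa_w^\vee\otimes\Omega$ for some $w\in c\bZ_{>0}$.

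We compute the types.
The $\eta$-weights of $\xi_x^{\lambda_x}$ lie in $\langle\lambda_x^+,\eta\rangle-c\bZ_{\geq0}$.
So $\xi'$ has type $\sum\langle\lambda_x^+,\eta\rangle x-cC'$ with $C'\geq0$.
Next, write $K_X+D=\sum k_pp$.
Serre duality and \eqref{dual} give
\[
 \cL\simeq\det R\pi_*\fa_+\otimes\bigl(\det R\pi_*\fa_+(K_X+D)\bigr)^{-1}
 \simeq\bigotimes_p(\det\fa_+|_{p\times S_0})^{-k_p}.
\]
Since $\det\fa_+$ has weight $\langle2\rho,\eta\rangle$, the type of $\cL$ is $-\langle2\rho,\eta\rangle(K_X+D)$.
Finally, $\cF_s$, as a bundle on $X\times S_0$, has type $-wy_s$.

By the K\"unneth formula, the cohomology of \eqref{piece2} is that of a perfect complex on $X^r\times S_0$ of type $\Delta_\alpha-cC(y)$, with $C(y)\geq0$ for every $y$.
It vanishes by \eqref{condition} and Lemma \ref{jacobian}.
\end{proof}

\section{Bundles $\xi_x$ on the stack of stable Higgs bundles}\label{sec_Higgs}
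In this section and the next, $G=SL_2$, $\bnu$ is generic and $d\geq1$.
In particular $\kappa\geq1$.
For distinct points $x_1,\dots,x_{2k}\in X\setminus D$, we put $\cV:=\xi_{x_1}\otimes\cdots\otimes\xi_{x_{2k}}$.

\subsection{Stable $\epsilon$-connections}
Fix rational weights $\omega_i\in(0,1)$ with $\sum\pm\omega_i\notin\bZ$ for all signs.
For a line subbundle $L\subset E$, put $e=\deg L$ and $I=\{i:l_i=L_{t_i}\}$.
We call $L$ \emph{destabilizing} if
\begin{equation}\label{destab}
 2e+\sum_{i\in I}\omega_i-\sum_{i\notin I}\omega_i>0 .
\end{equation}
There is at most one such $L$.
From now on we use the parabolic Harder--Narasimhan stratification of $\cB$.
It consists of the stable locus and of one smooth stratum $S=S_{e,I}$ for each solution of \eqref{destab}.

Over $S$, the bundle $\fa$ has a filtration with successive quotients
\[
 \fa_+=L^2\Bigl(-\sum_{i\notin I}t_i\Bigr),\qquad\fa_0=\cO,\qquad\fa_-=L^{-2}\Bigl(-\sum_{i\in I}t_i\Bigr),
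\]
of which $\fa_+$ is the subbundle.
These are pulled back from $X\times\cPic^e$, where $\cPic^e$ is the Picard stack.
Put $\bT_\bullet:=R\pi_*\fa_\bullet[1]$ and
\[
 j:=\chi(\fa_+)=2e+|I|-n+1-g .
\]
By \eqref{destab} we have $\deg\fa_-<0$.
So $\bT_-$ is a vector bundle of rank $j+\kappa$, the normal bundle of $S$.
A point of $S$ is an extension of $L^{-1}$ by $L$ with splittings at the $t_i$, $i\notin I$.
Thus $S$ is the total space of the complex $\bT_+$ over $\cPic^e$.

The second fundamental form $L\to(E/L)\otimes\Omega(D)$ of an $\epsilon$-connection has no pole at $t_i$ for $i\in I$.
It defines a linear map
\begin{equation}\label{second}
 \cC|_{X\times S}\to\fa_+^\vee\otimes\Omega
\end{equation}
which extends the projection from $\fa^\vee\otimes\Omega$.
Let $\cZ_S\subset\cX|_S$ be the closed subset where this form vanishes, that is, where $\nabla$ preserves $L$.
The open substack of \emph{stable} $\epsilon$-connections is $\cX^{st}:=\cX\setminus\bigcup_S\cZ_S$.

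A $\bnu$-parabolic connection has no invariant line subbundle, since the degree of such a subbundle would have the form $\sum\pm\nu_i$.
Hence the fiber of $\cX^{st}$ over $\epsilon=1$ is $\cM$.
The fiber $\cY$ over $\epsilon=0$ classifies stable parabolic Higgs bundles $(E,\bl,\theta)$ with nilpotent residues.
It does not depend on $\bnu$, and it has the Hitchin map
\[
 h\colon\cY\to Q:=H^0(X,\Omega^{\otimes2}(D))\simeq\bC^d,\qquad(E,\bl,\theta)\mapsto\det\theta .
\]
The stack $\cY$ is a $\mu_2$-gerbe over a quasi-projective scheme, and $h$ is proper \cite{Yok}.
We recall the proof of the other standard facts we need.

\begin{Lem}\label{stable}
The stack $\cX^{st}$ is quasi-compact, and smooth over $\mathbb A^1$ of relative dimension $2d$.
The map $h$ is flat, with fibers of dimension $d$.
\end{Lem}
\begin{proof}
For $e\gg0$, the bundle $\fa_+^\vee\otimes\Omega$ has no sections, so $\cX^{st}$ lies over finitely many strata.
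Deformations with fixed $\epsilon$ are governed by the complex $\fa\to\fa^\vee\otimes\Omega$.
Its $\mathbb H^0$ vanishes because stable objects are simple, and its $\mathbb H^2$ is dual to $\mathbb H^0$.
So $\cX^{st}$ is smooth over $\mathbb A^1$, of relative dimension $-2\chi(\fa)=2d$.

A nonzero nilpotent Higgs field with kernel $L$ is a section of $\fa_-^\vee\otimes\Omega$, a bundle of degree $j+d$.
Here we use the notation above even if $L$ is not destabilizing.
The stack of pairs formed by $L$ and such a section has dimension $j+d$, and the choice of the extension adds $-j$.
The locus $\theta=0$ has dimension at most $\dim\cB=d$.
So $\dim h^{-1}(0)\leq d$.
By properness and the scaling action, all fibers have dimension at most $d$.
As $\cY$ and $Q$ are smooth, $h$ is flat of relative dimension $d$.
\end{proof}

\subsection{Spectral curves}
Let $0\neq s\in Q$.
The spectral curve $p\colon C_s\to X$ is given by $y^2+s=0$ in the total space of $\Omega(D)$.
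It is reduced and connected, but may be reducible.
Its singular points lie over $D$ and over the zeros of $s$.
Let $\sigma$ be its involution and $\widetilde C_s$ its normalization.

The next lemma uses the action of a Jacobian on cohomology, an idea taken from \cite{A11}.

\begin{Lem}\label{function}
Suppose that $H^\bullet(h^{-1}(s),\cV)\neq0$ and $s(x_1)\neq0$.
Write $p^{-1}(x_1)=\{y^+,y^-\}$.
Then there is a rational function $\phi$ on $\widetilde C_s$, nonzero on each component, such that
\begin{itemize}
 \item[(1)] all zeros and poles of $\phi$ lie over $D$, the zeros of $s$, or the points $x_i$,
 \item[(2)] $\ord_{y^+}\phi=-\ord_{y^-}\phi=\pm1$.
\end{itemize}
\end{Lem}
\begin{proof}
Put $Z=x_1+\cdots+x_{2k}$.
Let $\Gamma$ be the group of line bundles on $C_s$ of degree zero on each component, trivialized over the finite scheme $p^{-1}(Z)$.
It is a connected commutative algebraic group.
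An element is given by a cocycle $(f_{ab})$ on $X$ with values in the units of $p_*\cO_{C_s}$ that are equal to $1$ over $Z$.

The algebra $p_*\cO_{C_s}$ acts through $\theta$ on every family of Higgs bundles in $h^{-1}(s)$.
The elements $f_{ab}/\sigma(f_{ab})$ act by local automorphisms of $(E,\bl,\theta)$ of determinant one, which are the identity over $Z$.
Regluing by them preserves stability: invariant line subbundles keep their incidence with the $l_i$, and keep their degrees because $\Gamma$ is connected.
So $\Gamma$ acts on $h^{-1}(s)$, and $\cV$ is equivariant.
The finite-dimensional representation $H^\bullet(h^{-1}(s),\cV)$ has an eigenvector.
Let $\psi\colon\Gamma\to\Gm$ be its character.

Let $\iota^\pm\colon\Gm\to\Gamma$ rescale the trivialization at $y^\pm$.
These subgroups act trivially on $h^{-1}(s)$.
On $\cV$, the element $\iota^+(a)$ acts through the factor $\xi_{x_1}$, by $a$ on one eigenline of $\theta(x_1)$ and by $a^{-1}$ on the other.
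The element $\iota^-(a)$ acts by the inverse.
Hence $\psi(\iota^\pm(a))=a^{\pm\delta}$ for some $\delta\in\{1,-1\}$.

On each component choose a smooth point $y_0\notin p^{-1}(Z)$.
For a smooth point $y\notin p^{-1}(Z)$ of that component, put $\phi(y):=\psi(\cO(y-y_0))$, where the bundle is trivialized by its rational section $1$.
This is an invertible regular function of $y$, which gives (1).
Let $w$ be a local parameter at $y^\pm$.
For $y$ near $y^\pm$, the value of the section $1$ at $y^\pm$ is $-w(y)$ times that of the local generator $1/(w-w(y))$.
Thus the map $y\mapsto\cO(y-y_0)\in\Gamma$ is the product of $\iota^\pm(w(y))$ and a map regular at $y^\pm$.
This gives (2).
\end{proof}

\subsection{Calculation of the cohomology over $\cY$}
\begin{Prop}\label{support}
Let $k>d$.
For $(x_1,\dots,x_{2k})$ in a dense open subset of $X^{2k}$, we have $H^\bullet(h^{-1}(s),\cV)=0$ for all $s\neq0$.
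\end{Prop}
\begin{proof}
Since $h$ is proper and flat, the locus in $Q\times X^{2k}$ where the cohomology is nonzero is closed.
It is invariant under scaling $s$.
So it defines a closed subset of $\bP(Q)\times X^{2k}$, whose image in $X^{2k}$ is closed.
It remains to find one configuration outside this image.

Choose a countable algebraically closed field $k_0\subset\bC$ and a model $X_0$ of $X$ over $k_0$ on which the $t_i$ are rational.
Take $(x_1,\dots,x_{2k})$ over the generic point of $X_0^{2k}$, and suppose that the cohomology is nonzero for some $s\neq0$.
The section $s$ has at most $4g-4+n\leq2d<2k$ zeros.
After renumbering, $s(x_1)\neq0$.
Let $\phi$ be the function of Lemma \ref{function}.

By algebraic independence, there is a $k_0$-derivation $\partial$ of $\bC$ such that, for every nonconstant $z\in k_0(X_0)$,
\[
 \partial(z(x_1))\neq0,\qquad\partial(z(x_i))=0\quad(i\neq1).
\]
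Extend $\partial$ to $\bC(X)$ by letting it kill $k_0(X_0)$.
It then extends uniquely to the rational functions on $\widetilde C_s$.
Let $\varpi$ be the tautological $1$-form on $\widetilde C_s$, so that $\varpi^2=-s$.
It is regular, because $s$ has at most simple poles.
We compute the residues of $(\partial\phi/\phi)\varpi$.

Let $y\in\widetilde C_s$ lie over $x\in X$, with ramification index $r$.
Choose $z\in k_0(X_0)$ regular and \'etale at $x$, and put $b=z(x)$.
Choose a formal parameter $w$ at $y$ with $w^r=z-b$.
The derivation preserves $\cO_{X,x}$, so it extends continuously to $\bC(\!(w)\!)$.
There it acts on the coefficients, and $rw^{r-1}\partial w=-\partial b$.

If $x\in D$, then $\partial b=0$, so $\partial\phi/\phi$ is regular at $y$ and the residue is zero.
If $x\notin D$, then $\varpi=f\,dz=frw^{r-1}dw$ with $f$ regular at $y$ and $f^2=-s/dz^2$.
Writing $\phi$ as a power of $w$ times a unit, we find
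\[
 \res_y\Bigl(\frac{\partial\phi}{\phi}\varpi\Bigr)=-\ord_y(\phi)\,f(y)\,\partial b .
\]
This is zero if $\ord_y\phi=0$, if $s(x)=0$, or if $x=x_i$ with $i\neq1$.
So only $y^+$ and $y^-$ contribute.
At these two points the orders of $\phi$ are opposite and nonzero, and so are the values of $f$.
The two residues are therefore equal and nonzero, contradicting the residue theorem.
\end{proof}

\begin{Cor}\label{middle}
For $k$ and the $x_i$ as in Proposition \ref{support}, $H^i(\cY,\cV)$ is finite-dimensional, and is zero unless $i=d$.
\end{Cor}
\begin{proof}
The cohomology sheaves of $\cK=Rh_*\cV$ are coherent, are supported at $0\in Q$, and vanish in degrees greater than $d$.
Suppose that the lowest nonzero one is in degree $i$.
Its $\operatorname{Tor}_d$ with the residue field $\bC_0$ is its socle, so $H^{i-d}(\cK\otimes^L\bC_0)\neq0$.
By flatness, $\cK\otimes^L\bC_0=R\Gamma(h^{-1}(0),\cV)$, which has no cohomology in negative degrees.
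Hence $i\geq d$.
As $Q$ is affine, the statement follows.
\end{proof}

\section{The dimension formula}\label{sec_formula}
In this section we prove Theorem \ref{formula}.
Scaling $(\epsilon,\nabla)$ grades all the cohomology groups below, with $\cA_l$ in weight $l$.
We record this weight by a variable $q$.

\subsection{Contribution of an unstable stratum}
The next computation is an explicit form of virtual non-abelian localization \cite{TW,HL}.
The symbol $[u^r]$ denotes the coefficient of $u^r$ in the expansion at $u=0$.

\begin{Lem}\label{stratum}
Let $S=S_{e,I}$ and $j=\chi(\fa_+)$.
The weight $l$ part of $R\Gamma_{\cZ_S}(\cV)$ has finite-dimensional total cohomology, and is zero for $l<j-k$.
The generating series of the Euler characteristics of these parts is
\[
 \chi_S(q)=(-1)^{d+1}[u^{k-d-1}]\,
 \frac{4^g(1+q)^g(1+u)^{2k}}{(1-u)^{\kappa}(1-qu)^{d+1}(q-u)^g}
 \left(\frac{q-u}{1-qu}\right)^{j}.
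\]
\end{Lem}
\begin{proof}
Represent $\bT_+$ on $\cPic^e$ by a complex $[F_0\to F_1]$ of vector bundles in degrees $-1,0$, on which scalar automorphisms of $L$ act as on $L^2$.
We have $\operatorname{rk}F_0-\operatorname{rk}F_1=j$.
Write $q^a\cG$ for a complex $\cG$ placed in scaling weight $a$.
We filter the local cohomology in three steps.

First take local cohomology along $S$.
As in \eqref{local}, this replaces $\cX$ by $\cX|_S$ and contributes the factor $\det\bT_-\otimes\Sym\bT_-\,[-j-\kappa]$.

Next, the dual of \eqref{second} gives a map $\bT_+\to\widetilde\bT|_S$.
Its cone is an iterated extension of $\cO$, $\bT_0$ and $\bT_-$.
So the algebra of functions on $\cX|_S$ has a filtration by $\Sym(q\bT_+)$-modules with associated graded
\[
 \Sym(q\bT_+)\otimes\Sym(q\cO\oplus q\bT_0\oplus q\bT_-).
\]
The subset $\cZ_S$ is cut out by $F_1$.
The local cohomology of $\Sym(qF_1)$ along the zero section is $\det(qF_1)^{-1}\otimes\Sym(q^{-1}F_1^\vee)[-\operatorname{rk}F_1]$.
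Also $\bigwedge^bF_0=\det F_0\otimes\bigwedge^{\operatorname{rk}F_0-b}F_0^\vee$.
Up to a finite filtration, local cohomology along $\cZ_S$ therefore replaces $\Sym(q\bT_+)$ by
\[
 q^j\det R\pi_*\fa_+\otimes\Sym(q^{-1}\bT_+^\vee)[j].
\]

Finally, filter $\cV$ with associated graded $\operatorname{gr}\cV=\bigotimes_i(L_{x_i}\oplus L_{x_i}^{-1})$.
All factors now come from $\cPic^e$.
The direct image of $\cO_S$ under $S=[F_1/F_0]\to\cPic^e$ is $\Sym\bT_+^\vee$.

Altogether, $R\Gamma_{\cZ_S}(\cV)$ is assembled by exhaustive increasing filtrations from the cohomology on $\cPic^e$ of the terms of
\begin{equation}\label{total}
 q^j\operatorname{gr}\cV\otimes\cL\otimes
 \Sym(\bT_-\oplus\bT_+^\vee\oplus q\bT_-\oplus q^{-1}\bT_+^\vee)\otimes\Sym(q\cO\oplus q\bT_0)\,[-\kappa],
\end{equation}
where $\cL=\det R\pi_*\fa_+\otimes\det\bT_-$.

A Poincar\'e bundle normalized at a point gives $\cPic^e=\Pic^e\times B\Gm$.
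Let $u$ be the character of $\Gm$ on $L^{-2}$.
Only the part of \eqref{total} with character $u^0$ has cohomology.
Each of the four complexes in the first symmetric algebra has character $u$, the line bundle $\cL$ has character $u^\kappa$, and $\operatorname{gr}\cV$ has character $u^{-k}(1+u)^{2k}$.
So only the terms of degree at most $k$ in that symmetric algebra contribute.
This proves the finiteness and the vanishing for $l<j-k$.

We compute the Euler characteristic by Riemann--Roch on $\Pic^e$.
The bundles $L_x$ have zero first Chern class.
So does $\cL$, by the formula for $\cL$ in the proof of Proposition \ref{deep}.
Let $\Theta$ be the theta class.
Grothendieck--Riemann--Roch gives $\ch R\pi_*(L^{\pm2}\otimes N)=\chi(L^{\pm2}\otimes N)-4\Theta$ for any line bundle $N$ on $X$.
Hence
\[
 \ch\bT_-=j+\kappa+4\Theta,\qquad\ch\bT_+^\vee=-j-4\Theta .
\]
If $\ch\cG=r+b\Theta$, then
\[
 \sum_av^a\ch\Sym^a\cG=\exp\Bigl(\sum_{p\geq1}\frac{v^p}{p}(r+pb\Theta)\Bigr)
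 =(1-v)^{-r}\exp\Bigl(\frac{bv\,\Theta}{1-v}\Bigr).
\]
Apply this to the four complexes, with $v=u,\ u,\ qu,\ u/q$.
Together with $q^j$, the first symmetric algebra in \eqref{total} contributes
\[
 \frac{1}{(1-u)^\kappa(1-qu)^\kappa}\left(\frac{q-u}{1-qu}\right)^{j}
 \exp\left(\frac{-4u(1-q^2)\,\Theta}{(1-qu)(q-u)}\right).
\]
The second contributes $(1-q)^{-g}$, and the remaining factors contribute $(-1)^\kappa u^{\kappa-k}(1+u)^{2k}$.
Now use $\int\exp(b\Theta)=b^g$ and $\kappa+g=d+1$, and take the coefficient of $u^0$.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}
Suppose first that $k\leq d$, so that $\binom{k-1}{d}=0$.
The classes $2(K_X+D+C)$ of degree $2k$ with $C\geq0$ form a closed subset of $\Pic^{2k}$.
It is empty or has dimension at most $k-\kappa<\min(g,2k)$.
The classes $\sum x_i$ form an irreducible subset of dimension $\min(g,2k)$.
Hence Theorem \ref{rank2} applies to general points, and all cohomology vanishes.

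Now let $k>d$, and take distinct points of $X\setminus D$ as in Proposition \ref{support}.
Let $M_l$ be the weight $l$ part of $R\Gamma(\cX^{st},\cV)$.
Restriction to $\epsilon=0$ and to $\epsilon\neq0$ gives triangles and isomorphisms
\begin{equation}\label{rees}
 M_{l-1}\xrightarrow{\ \epsilon\ }M_l\to R\Gamma(\cY,\cV)_l,\qquad
 H^i(\cM,\cV)=\varinjlim_lH^i(M_l).
\end{equation}

Add the subsets $\cZ_S$ to $\cX^{st}$ one at a time, in increasing order of the quantity \eqref{destab}.
This exhausts $\cX$ by quasi-compact open substacks.
By Lemma \ref{stratum}, only finitely many steps change the cohomology in a given weight, and none does in weights $l\ll0$.
On the other hand, the cohomology of $\cV$ on $\cX$ is zero in each weight, by Proposition \ref{whole}~(2).
Therefore $M_l=0$ for $l\ll0$, and
\begin{equation}\label{sum}
 \sum_l\chi(M_l)q^l=-\sum_S\chi_S(q).
\end{equation}

By \eqref{rees}, Corollary \ref{middle} and induction on $l$, each $M_l$ has cohomology only in degree $d$, and the transition maps are injective.
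Thus $H^i(\cM,\cV)=0$ for $i\neq d$, and
\[
 \dim H^d(\cM,\cV)=\dim H^d(\cY,\cV)=(-1)^d\Bigl[(1-q)\sum_l\chi(M_l)q^l\Bigr]_{q=1}.
\]

It remains to evaluate \eqref{sum}.
For each of the $2^n$ subsets $I$, the integer $j$ runs over a progression $j_I,j_I+2,\dots$.
With $\zeta=(q-u)/(1-qu)$, we have in $\mathbb Q(\!(q)\!)[[u]]$
\[
 (1-q)\sum_{a\geq0}\zeta^{j_I+2a}=\zeta^{j_I}\frac{(1-qu)^2}{(1+q)(1-u^2)} .
\]
Each coefficient of a power of $u$ on the right is regular at $q=1$, and the value there is $\frac{1-u}{2(1+u)}$.
Put $r=k-d-1$.
Since $2^{n-1}8^g=2^{d+2}$, we obtain
\[
 \dim H^d(\cM,\cV)=2^{d+2}\,[u^r]\frac{(1+u)^{2k-1}}{(1-u)^{2d+1}} .
\]
Substitute $v=u/(1+u)^2$.
Then $1-4v=\bigl(\frac{1-u}{1+u}\bigr)^2$ and $\frac{dv}{v}=\frac{1-u}{1+u}\frac{du}{u}$, so
\[
 [u^r]\frac{(1+u)^{2k-1}}{(1-u)^{2d+1}}
 =\res_{v=0}\frac{dv}{v^{r+1}(1-4v)^{d+1}}=4^r\binom{r+d}{d}.
\]
Hence $\dim H^d(\cM,\cV)=2^{2k-d}\binom{k-1}{d}$. \qed

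\section{Orthogonality}\label{sec_orth}
Let $G=SL_2$ and $2\nu_i\notin\bZ$ for all $i$.
Regarding $l_i$ as a line bundle on $\cM$, we have
\[
 \xi^\bla=\bigotimes_{x\notin D}\Sym^{\lambda_x}\xi_x\otimes\bigotimes_il_i^{\otimes\lambda_{t_i}} .
\]
Put $|\bla|:=\sum_x|\lambda_x|$.

\begin{Thm}\label{orth}
If $|\bla|+|\bmu|<2\kappa$, then for all $i$
\[
 \Ext^i_\cM(\xi^\bla,\xi^\bmu)\simeq
 \begin{cases}
  H^i(\cM,\cO_\cM)&\text{if }\bla=\bmu,\\
  0&\text{if }\bla\neq\bmu.
 \end{cases}
\]
\end{Thm}
\begin{proof}
The bundle $(\xi^\bla)^\vee\otimes\xi^\bmu$ is a direct sum of bundles $\xi^{\bla'}$ with $|\bla'|<2\kappa$.
The summand with $\bla'=0$ occurs once if $\bla=\bmu$, and does not occur otherwise.
All other summands have no cohomology, by Theorem \ref{main}.
\end{proof}

On $\bP^1$, the theorem applies to any two effective divisors of degree $n-3$.
For reduced divisors disjoint from $D$, the bundles $\xi^\bla$ are the fibers of the family $\xi_\bnu$ of twisted $D$-modules constructed in \cite[Section 6.1]{Mat}.
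So the orthogonality proved for $n=5$ in \cite[Theorem 1.3]{Mat} holds for every $n\geq4$.

\begin{Rem}\label{example}
The linear equivalence in Theorem \ref{rank2} can detect an actual jump.
Let $X$ be an elliptic curve with one pole $t_1$ at the origin, let $2\nu_1\notin\bZ$, and let $m=2$.
For distinct points, the theorem gives vanishing unless $x_2=-x_1$.

The involution $[-1]$ inverts two free generators $a,b$ of $\pi_1(X\setminus t_1)$, up to conjugation.
It therefore preserves the traces of $a$, $b$ and $ab$ in any $SL_2$-representation, and so fixes the class of every irreducible one.
As the exponents are non-resonant, every connection in $\cM$ is isomorphic to its pullback.
The isomorphism of vector bundles with connection is unique if we require it to be the identity on $l_1$.
Since $\cM$ is reduced, it exists in the universal family.
Thus $\xi_{-x}\simeq\xi_x\simeq\xi_x^\vee$, and $H^0(\cM,\xi_x\otimes\xi_{-x})\neq0$.
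In this case the condition of Theorem \ref{rank2} is also necessary, and general position cannot be dropped from Theorem \ref{formula}.
\end{Rem}

\end{document}
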